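\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Antisymmetry for weighted bistable problems]
{Antisymmetry for weighted bistable problems: optimal conditions and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniqueness and antisymmetry for bistable elliptic equations with even weights and odd boundary data. In dimension one, for double well potentials, we replace the log-convexity assumption of Cabr\'e, Lucia, Sanch\'on, and Villegas by the convexity of the square of the weight, and we prove that this condition is necessary. We extend to every dimension their uniqueness theorem for monotone weights when the nonlinearity is concave on the positive axis. Concavity cannot be dropped, and it is the exact condition if general drifts are allowed. Finally, for the weight associated with the Simons cone in $\R^{2n}$, $2n\geq 8$, we prove uniqueness and antisymmetry for all odd data lying beyond the saddle-shaped solution. In particular, this solution is a minimizer for every concave bistable nonlinearity, a fact recently proved by Lee and Sarnataro for the cubic one.

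\medskip\noindent
{\sc Mathematics Subject Classification:} 35J61, 35B06, 35B50, 35A02.

\noindent
{\sc Key words:} Weights, antisymmetric solutions, uniqueness, odd rearrangement, saddle-shaped solution.
\end{abstract}

\maketitle

\section{Introduction}

The even symmetry of positive solutions of elliptic equations can often be obtained by moving planes or by symmetrization. Fewer tools are available to show that a sign-changing solution is odd. Berestycki and Nirenberg~\cite{BN} did so by the sliding method. Cabr\'e, Lucia, Sanch\'on, and Villegas~\cite{CLSV} treated functionals with weights by means of a Hamiltonian identity and of a continuous odd rearrangement. Their main theorems are one-dimensional, and their uniqueness results in higher dimensions concern cases in which the energy is convex.

The motivation of \cite{CLSV} comes from a conjecture of De Giorgi. Entire minimizers of the Allen--Cahn equation $-\Delta u=u-u^3$ are one-dimensional up to dimension $7$ (Savin~\cite{Savin}), but not in dimension $8$ (Liu, Wang, and Wei~\cite{LWW1}). For $(x^1,x^2)\in\R^n\times\R^n$, write $s=|x^1|$ and $t=|x^2|$. A \emph{saddle-shaped solution} is a bounded entire solution which depends only on $(s,t)$, is odd under the exchange of $s$ and $t$, and is positive for $s>t$; see \cite{CT1,CT2,Cabre}. In these variables the energy is a multiple of
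\begin{equation}\label{st}
\int\Big\{\frac12|\nabla u|^2+G(u)\Big\}(st)^{n-1}\,ds\,dt .
\end{equation}
Two problems were posed in \cite{CLSV}, for $2n\geq8$ and $G(u)=(1-u^2)^2/4$.

\medskip
\textbf{Question 1.} \emph{Does the saddle-shaped solution minimize the energy?}

\textbf{Question 2.} \emph{In a large quarter disc, do odd boundary data (all of them, or at least some) force the minimizers of \eqref{st} to be odd?}
\medskip

The stability of the saddle-shaped solution was proved by Cabr\'e~\cite{Cabre} for $2n\geq14$ and general bistable nonlinearities, and by Liu, Wang, and Wei~\cite{LWW2} for $2n=8,10,12$ and the cubic one. Lee and Sarnataro~\cite{LS} have recently answered Question~1 affirmatively. This also settles Question~2 for one datum, the trace of the saddle-shaped solution.

In this paper we find the optimal convexity condition on the weights in dimension one, we extend the main uniqueness theorem of \cite{CLSV} to all dimensions, and we answer both questions for general concave nonlinearities. We write $f=-G'$. Given a reflection $\sigma$, the \emph{flipped} function of $u$ is $u_\star=-u\circ\sigma$, and $u$ is \emph{odd} if $u=u_\star$. Minimizers are always absolute minimizers.

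\subsection{One-dimensional case}

Let $a,b\in C^1([-L,L])$ be positive and even, and consider
\begin{equation}\label{ode}
-(au')'=bf(u)\ \text{ in }(-L,L),\qquad u(\pm L)=\pm m,
\end{equation}
with energy $\E(u)=\int_{-L}^L\{\frac12a(u')^2+bG(u)\}\,dx$. We assume that
\begin{equation}\label{well}
m>0,\qquad G\in C^{1,1}_{\rm loc}(\R)\text{ is even},\qquad G\geq G(m)=0\ \text{ in }\R.
\end{equation}

\begin{Theorem}[{\cite[Corollary 4.4 and Theorem 1.2]{CLSV}}; see also \cite{BN}]\label{known}
Assume \eqref{well} and $a\equiv b$. Then \eqref{ode} has a unique solution in each of the following cases:
\begin{enumerate}
\item[(a)] $\log a$ is convex;
\item[(b)] $a'\geq0$ in $(0,L)$ and $f\geq0$ in $(0,m)$.
\end{enumerate}
\end{Theorem}

Log-convexity is also the hypothesis under which the continuous odd rearrangement is shown to decrease the energy in \cite[Theorem~1.3]{CLSV}, where $G$ may be any even function. For the potentials \eqref{well}, the exact condition turns out to be weaker.

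\begin{Theorem}\label{one}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The function $a(\sqrt{ab}\,)'$ is nondecreasing. When $a\equiv b$, this means that $a^2$ is convex.
\item[(ii)] For all $m$ and $G$ satisfying \eqref{well}, problem \eqref{ode} has a unique solution.
\item[(iii)] For all $m$ and $G$ satisfying \eqref{well}, $\E$ has an odd minimizer.
\end{enumerate}
If they hold, the solution is odd and increasing, and the truncated odd rearrangement of Definition~\ref{defrear} does not increase $\E$.
\end{Theorem}

For instance, $a=b=(1+x^2)^\gamma$ with $\gamma\geq1/4$ satisfies (i) on every interval, while it is log-convex only on $[-1,1]$. For general weights, \cite{CLSV} assumes that $(\sqrt{ab}\,)'/b$ is nondecreasing, and this implies (i) after multiplication by $ab$. To prove uniqueness we take the value of $u$ as independent variable and obtain a system whose Hamiltonian is convex in one unknown and concave in the other.

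\subsection{The higher dimensional case}

Here we assume that, for some $M>0$,
\begin{equation}\label{conc}
\begin{gathered}
f\text{ is odd, locally Lipschitz, and concave in }[0,\infty),\\
f>0\text{ in }(0,M),\qquad f(M)=0.
\end{gathered}
\end{equation}
The model case is $f(u)=u-u^3$. Note that $f<0$ in $(M,\infty)$. We normalize $G(M)=0$ and denote by $q$ the odd increasing solution of $-q''=f(q)$ in $\R$ with $q(\pm\infty)=\pm M$.

Let $\Omega\subset\R^N$ be a bounded domain invariant under $\sigma(x_1,x')=(-x_1,x')$. Let $\Gamma_D\subset\partial\Omega$ be closed, nonempty, and invariant. We suppose that $\Omega$ is of class $C^2$ near each point of $\Gamma_N=\partial\Omega\setminus\Gamma_D$, and that the outer normal satisfies $x_1\nu_1\leq0$ on $\Gamma_N$. The set $\Gamma_N$ may be empty. Consider
\begin{equation}\label{pde}
-\Delta u-V\cdot\nabla u=f(u)\text{ in }\Omega,\qquad
u=\varphi\text{ on }\Gamma_D,\qquad \partial_\nu u=0\text{ on }\Gamma_N,
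\end{equation}
for $u\in C^2(\Omega)\cap C^1(\Omega\cup\Gamma_N)\cap C(\overline\Omega)$, where
\begin{equation}\label{drift}
V\text{ is bounded},\qquad V(\sigma x)=\sigma V(x),\qquad x_1V_1(x)\geq0.
\end{equation}
The choice $V=\nabla\log a$ gives $-\operatorname{div}(a\nabla u)=af(u)$ for any positive weight $a\in C^1(\overline\Omega)$ which is even in $x_1$ and satisfies $x_1\partial_1a\geq0$. Its dependence on $x'$ is arbitrary.

\begin{Theorem}\label{main}
Let $N\geq1$ and assume \eqref{conc} and \eqref{drift}. If $\varphi$ is odd and $\varphi\geq q(x_1)$ on $\Gamma_D\cap\{x_1\geq0\}$, then \eqref{pde} has at most one solution. Such a solution is therefore odd.
\end{Theorem}

The direct analogue of \eqref{ode} is the case of a cylinder,
\begin{equation}\label{cyl}
\Omega=(-L,L)\times\omega,\qquad \Gamma_D=\{\pm L\}\times\overline\omega,\qquad \varphi(\pm L,x')=\pm M,
\end{equation}
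where $\omega$ is a smooth bounded domain. In view of Theorem~\ref{known}(b), one would expect the sign of $f$ to be sufficient here. This is false.

\begin{Theorem}\label{sharp}
Consider odd functions $f\in C^1(\R)$ with $f>0$ in $(0,M)$, $f<0$ in $(M,\infty)$, and $f'(M)<0$.
\begin{enumerate}
\item[(i)] Let $N\geq2$. All solutions of \eqref{pde} are odd, for every cylinder \eqref{cyl} and every smooth $V$ satisfying \eqref{drift}, if and only if $f$ is concave in $[0,M]$.
\item[(ii)] Let $N=2$. There exist such an $f$, a cylinder \eqref{cyl}, and a smooth positive weight $a$, even in $x_1$ and with $x_1\partial_1a\geq0$, for which no minimizer of $\int_\Omega\{\frac12|\nabla u|^2+G(u)\}a\,dx$ is odd.
\end{enumerate}
\end{Theorem}

The drifts constructed for (i) need not be gradients, and we do not determine the exact class of nonlinearities when only weights are allowed.

The proof of Theorem~\ref{main} propagates two inequalities at once. One bounds a solution in half of the domain, and the other bounds the difference of two solutions. The use of sums and differences under a convexity assumption on $G'$ is a counterpart of the duplicate variables of statistical mechanics; see Lebowitz~\cite{Leb}, Ellis, Monroe, and Newman~\cite{EMN}, and, for interfaces, van Beijeren~\cite{vB}.

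The weight in \eqref{st} decreases away from the Simons cone $\{s=t\}$, so Theorem~\ref{main} does not apply to it. For this problem we let $\sigma(x^1,x^2)=(x^2,x^1)$, and we call a set or a function \emph{doubly radial} if it is invariant under $O(n)\times O(n)$.

\begin{Theorem}\label{saddle}
Let $2n\geq8$ and let $f\in C^2(\R)$ satisfy \eqref{conc}. There is a saddle-shaped solution $U$ of $-\Delta U=f(U)$ in $\R^{2n}$, with $|U|\leq q(|s-t|/\sqrt2)$, such that the following holds for every bounded open set $\Omega\subset\R^{2n}$ and the problem
\begin{equation}\label{dir}
-\Delta u=f(u)\text{ in }\Omega,\qquad u=\varphi\text{ on }\partial\Omega,\qquad u\in C^2(\Omega)\cap C(\overline\Omega).
\end{equation}
\begin{enumerate}
\item[(i)] If $\varphi=U$, then $U$ is the only solution. Moreover, $U$ is a minimizer in every ball.
\item[(ii)] Let $\Omega=\sigma(\Omega)$ and $\varphi$ be doubly radial. If $\varphi$ is odd and $\varphi\geq U$ on $\partial\Omega\cap\{s\geq t\}$, then there is at most one solution. Such a solution is therefore doubly radial and odd.
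\end{enumerate}
\end{Theorem}

If $f\in C^{2,\alpha}$ and $f''<0$ in $(0,M)$, there is only one saddle-shaped solution \cite[Theorem~1.2]{Cabre}, and $U$ is that solution. To our knowledge, for general $f$ its minimality is new in every dimension, and its stability is new in dimensions $8$, $10$, and $12$. The uniqueness statements concern all solutions, and they are not contained in the main theorem of \cite{LS} even for $f(u)=u-u^3$. The restriction $2n\geq8$ is optimal by \cite{Savin}; see also \cite{CT1,CT2}.

Part (ii) answers Question~2 affirmatively for every radius and for all odd data with $\varphi\geq U$ in $\{s>t\}$. An explicit example for the Allen--Cahn equation is $\varphi=\tanh((s-t)/2)$. Some lower bound on the data is needed. Indeed, if $\varphi=0$ and $u$ is an odd minimizer, then $|u|$ is a minimizer vanishing on the cone. Hence $u\equiv0$ by the strong maximum principle, and $0$ is not a minimizer in large balls.

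Our proof of Theorem~\ref{saddle} relies on an idea of Lee and Sarnataro~\cite{LS}. They established sign conditions for the derivatives of the odd and even parts of an extremal entire minimizer, and used them in the difference of two stress-energy tensors. Their conclusion then requires the minimizers of \cite{LWW1} and sharp asymptotics at infinity. We work instead with the maximal solution in a bounded domain $\{s+t<{\rm const}\}$, where the boundary term has a favorable sign. No asymptotic analysis is then needed. General domains and data are reached through the two inequalities used for Theorem~\ref{main}.

\subsection{Plan of the paper}
Section~\ref{s2} contains the one-dimensional results. Theorem~\ref{main} is proved in Section~\ref{s3}, and the examples of Theorem~\ref{sharp} are constructed in Section~\ref{s4}. Section~\ref{s5} deals with the Simons cone.

\section{Uniqueness and odd rearrangement in dimension one}\label{s2}

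We use the variable $y=\int_0^x1/a\in[-Y,Y]$ and set $A(y)=\sqrt{a(x)b(x)}$. Then
\[
\E(u)=\int_{-Y}^Y\Big\{\frac12u_y^2+A^2G(u)\Big\}dy,
\]
and the equation becomes $u_{yy}=A^2G'(u)$. Since $A_y=a(\sqrt{ab}\,)'$, condition (i) of Theorem~\ref{one} says that $A$ is convex. In that case
\[
K(\lambda,r,H):=\sqrt{2H+2A(r)^2G(\lambda)},\qquad H\geq0,
\]
is convex in $r$, being a convex nondecreasing function of $A(r)$. It is strictly concave in $H$.

\subsection{Uniqueness}
A minimizer always exists, and the flipped function of a solution is a solution. Hence (ii) implies (iii).

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Let $u$ be a solution. As in \cite{CLSV}, the function $H=\frac12u_y^2-A^2G(u)$ satisfies $H_y=-2AA_yG(u)$. Thus it is nondecreasing for $y<0$ and nonincreasing for $y>0$. Since $G'(\pm m)=0$, uniqueness for the Cauchy problem gives $u_y(\pm Y)\neq0$, that is, $H(\pm Y)>0$. Therefore $H>0$ and $u_y>0$ in $[-Y,Y]$.

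Let $\rho$ be the inverse of $u$, and regard $H$ as a function of $\lambda=u\in[-m,m]$. Since $u_y=K$, we have
\[
\rho'=K_H(\lambda,\rho,H),\qquad H'=-K_r(\lambda,\rho,H).
\]
Take two solutions $u_1,u_2$, and let the superscript $i$ denote evaluation at $(\lambda,\rho_i,H_i)$. Convexity in $r$ and concavity in $H$ give
\begin{align*}
-(K_r^1-K_r^2)(\rho_1-\rho_2)
&\leq K(\lambda,\rho_1,H_2)+K(\lambda,\rho_2,H_1)-K^1-K^2\\
&\leq-(K_H^1-K_H^2)(H_1-H_2),
\end{align*}
and the second inequality is strict if $H_1\neq H_2$. Hence the derivative of $(\rho_1-\rho_2)(H_1-H_2)$ is nonpositive, and negative wherever $H_1\neq H_2$. This product vanishes at $\lambda=\pm m$, so $H_1\equiv H_2$. In particular $u_1$ and $u_2$ have the same Cauchy data at $-Y$, and they coincide.
\end{proof}

\subsection{Truncated odd rearrangement}
We first apply the continuous odd rearrangement of \cite{CLSV}, with respect to $dx/a$ instead of $b\,dx$. We then steepen the result wherever its potential energy density exceeds the kinetic one.

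\begin{Definition}\label{defrear}
Let $v\in C^1([-Y,Y])$ satisfy $v_y>0$ and $v(\pm Y)=\pm m$, and let $\rho$ be its inverse. For $t\in[0,1]$, let $r^t=t\rho+(1-t)\rho_\star$, let $\lambda_t$ be the zero of $r^t$, and set
\[
\rho^t(\lambda)=\int_{\lambda_t}^\lambda\min\Big\{(r^t)'(\mu),\frac1{A(r^t(\mu))\sqrt{2G(\mu)}}\Big\}\,d\mu ,
\]
with $1/0=\infty$. The \emph{truncated odd rearrangement} $v^t$ is the inverse of $\rho^t$, extended by $\pm m$ to $[-Y,Y]$.
\end{Definition}

Note that $|\rho^t|\leq|r^t|\leq Y$ and that $v^{1/2}$ is odd.

\begin{Proposition}
If $A$ is convex and \eqref{well} holds, then $\E(v^t)\leq\E(v)$ for all $t\in[0,1]$.
\end{Proposition}

\begin{proof}
Let $\ell(\lambda,r,p)=1/(2p)+A(r)^2G(\lambda)p$ for $p>0$, so that $\E(v)=\int_{-m}^m\ell(\lambda,\rho,\rho')\,d\lambda$. The function
\[
\Lambda(\lambda,r,p)=\sup_{H\geq0}\{K(\lambda,r,H)-Hp\}
\]
is jointly convex in $(r,p)$. With $c=A(r)\sqrt{2G(\lambda)}$, the supremum is attained when $K=\max\{c,1/p\}$. This gives
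\[
\Lambda(\lambda,r,p)=\ell(\lambda,r,\min\{p,1/c\})\leq\ell(\lambda,r,p).
\]
Since $A(\rho^t)\leq A(r^t)$ and $G(\pm m)=0$, we conclude that
\[
\E(v^t)\leq\int_{-m}^m\Lambda(\lambda,r^t,(r^t)')\,d\lambda\leq t\E(v)+(1-t)\E(v_\star)=\E(v).\qedhere
\]
\end{proof}

\subsection{Necessity of the condition on the weights}
The following observation allows us to use discontinuous potentials, here and in Section~\ref{s4}.

\begin{Remark}\label{lsc}
Let a bounded potential $G$ be the increasing limit of continuous potentials $G_j\geq0$. Then the minimum of $\E_G$ is attained, and it is the limit of the minima of $\E_{G_j}$. The same holds within the class of odd functions. Indeed, minimizers $v_j$ of $\E_{G_j}$ converge along a subsequence, weakly in $H^1$ and a.e., to some $v$. We have $\E_{G_i}(v)\leq\lim_j\E_{G_j}(v_j)\leq\inf\E_G$ for each $i$, and we let $i\to\infty$.
\end{Remark}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
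Let $m=1$, $\beta\geq0$, $\gamma>0$, and
\[
G_\varepsilon(\lambda)=\gamma\mathbf 1_{\{|\lambda|<1\}}+\frac{\beta^2}{2\varepsilon^2}\mathbf 1_{\{1-\varepsilon<|\lambda|<1\}},\qquad
\Psi(d)=\beta A(d)+\gamma\int_0^dA^2 .
\]
The function $G_\varepsilon$ is an increasing limit of smooth potentials satisfying \eqref{well}. By (iii) and Remark~\ref{lsc}, its energy has an odd minimizer $v_\varepsilon$.

Given $d_1,d_2\in(0,Y)$, consider the competitor which is affine from $-1+\varepsilon$ at $-d_1$ to $1-\varepsilon$ at $d_2$, continues with slopes $\beta A(d_i)/\varepsilon$ (slope $1$ if $\beta=0$) until it reaches $\mp1$, and is then constant. It gives, as $\varepsilon\to0$,
\[
\E(v_\varepsilon)\leq\Psi(d_1)+\Psi(d_2)+\frac2{d_1+d_2}+o(1).
\]
Next, let $d'$ be the first positive point where $|v_\varepsilon|=1$, and let $d$ be the last point before $d'$ where $|v_\varepsilon|=1-\varepsilon$. The energy in $(0,d)$ is at least $(1-\varepsilon)^2/(2d)+\gamma\int_0^dA^2$. The energy in $(d,d')$ is at least $\beta\min_{[d,d']}A$, and $d'-d=O(\varepsilon^2)$ if $\beta>0$. We let $\varepsilon\to0$ and replace $(\beta,\gamma)$ by $(\tau\beta,\tau\gamma)$. This yields
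\begin{equation}\label{mid}
\min_{0<d\leq Y}\Big\{2\tau\Psi(d)+\frac1d\Big\}\leq\tau\Psi(d_1)+\tau\Psi(d_2)+\frac2{d_1+d_2}
\end{equation}
for all $\tau>0$ and $d_1,d_2\in(0,Y]$.

We claim that if $\Psi$ is strictly increasing in $[0,Y]$, then it is convex there. The minimum point $d(\tau)$ in \eqref{mid} is unique, because two distinct ones, used as $d_1$ and $d_2$, would contradict the strict convexity of $1/d$. Hence $d(\tau)$ is continuous. It tends to $Y$ as $\tau\to0$ and to $0$ as $\tau\to\infty$, so it takes every value $d\in(0,Y)$. Choosing $d_{1,2}=d\pm h$ in \eqref{mid}, we get $2\Psi(d)\leq\Psi(d-h)+\Psi(d+h)$. The claim follows.

With $\beta=0$, the claim shows that $A$ is nondecreasing in $[0,Y]$. We may then apply it with $\beta=1$ and let $\gamma\to0$. Thus $A$ is convex in $[0,Y]$. Being even, and nondecreasing in $[0,Y]$, it is convex in $[-Y,Y]$. This completes the proof of Theorem~\ref{one}.
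\end{proof}

For $\beta=0$ the approximating potentials can be taken nonincreasing in $(0,\infty)$. Hence the monotonicity of the weight in Theorem~\ref{known}(b) is also necessary for its class of potentials.

\section{Monotone weights. Proof of Theorem~\ref{main}}\label{s3}

Concavity enters through the following inequality.

\begin{Lemma}\label{incr}
Let $F$ be odd, locally Lipschitz, and concave in $[0,\infty)$. If $S,T\geq0$ and $v\geq S-T$, then
\[
F(v+2T)-F(v)\leq F(S+T)-F(S-T).
\]
\end{Lemma}

\begin{proof}
Outside a null set, $F'(r)$ is a nonincreasing function of $|r|$. Hence $r\mapsto F(r+T)-F(r-T)$ is nonincreasing in $[0,\infty)$. Compare its values at $v+T$ and at $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\mathcal L=\Delta+V\cdot\nabla$. Let $\mathcal S$ consist of two given solutions and their flipped functions, which are also solutions. For $\theta>0$ define
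\[
Q_\theta(r)=q(r+q^{-1}(\theta))\ \text{ if }\theta<M,\qquad Q_\theta\equiv\theta\ \text{ if }\theta\geq M.
\]
This family is continuous in $\theta$, locally uniformly in $r$. We omit the index $\theta$ and write $Q=S+T$, with $S$ odd and $T$ even. Then
\[
Q>q,\qquad Q'\geq0,\qquad -Q''\geq f(Q),\qquad T>0 .
\]
For $r\geq0$ we also have $S\geq0$ and $T'\leq0$, the latter because $q'$ is even and decreasing in $[0,\infty)$. We regard $Q$, $S$, and $T$ as functions of $x_1$.

Let $\Theta$ be the set of all $\theta>0$ such that, for every $u,v\in\mathcal S$,
\begin{equation}\label{two}
u\leq Q\ \text{ in }\overline\Omega\cap\{x_1\leq0\},\qquad u-v\leq2T\ \text{ in }\overline\Omega .
\end{equation}
This set is closed in $(0,\infty)$ and contains all large $\theta$. We show that both inequalities are strict when $\theta\in\Theta$.

Let $w=2T-u+v\geq0$. In $\{x_1\geq0\}$ we have $v\geq S-T$, by the first inequality applied to $v_\star$. Since $V_1T'\leq0$, Lemma~\ref{incr} gives in this region
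\begin{align*}
-\mathcal Lw&\geq f(S+T)-f(S-T)-f(u)+f(v)\\
&\geq f(v+2T)-f(u)\geq-Cw ,
\end{align*}
where $C$ is a local Lipschitz constant of $f$. The function $w\circ\sigma=2T-v_\star+u_\star$ has the same form as $w$, and $\mathcal L$ commutes with $\sigma$. Hence $-\mathcal Lw+Cw\geq0$ in all of $\Omega$. Moreover, $w=2T>0$ on $\Gamma_D$, and $\partial_\nu w=2T'\nu_1\geq0$ on $\Gamma_N$. The strong maximum principle and Hopf's lemma give $w>0$ in $\overline\Omega$.

Taking $v=u_\star$, we deduce that $u<T=Q$ on $\overline\Omega\cap\{x_1=0\}$. In $\Omega^-=\Omega\cap\{x_1<0\}$ we have $V_1Q'\leq0$, and thus $\tilde w=Q-u\geq0$ satisfies $-\mathcal L\tilde w+C\tilde w\geq0$. Each component of $\Omega^-$ has a boundary point on $\{x_1=0\}$, so $\tilde w>0$ in $\Omega^-$. On $\Gamma_D\cap\{x_1\leq0\}$ we have $u\leq q<Q$. On $\Gamma_N\cap\{x_1<0\}$ we have $\partial_\nu\tilde w=Q'\nu_1\geq0$, and Hopf's lemma gives $\tilde w>0$ there as well.

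By compactness, $\Theta$ is open. Hence $\Theta=(0,\infty)$. Since $T\to0$ as $\theta\to0$, we obtain $u\leq v$ for all $u,v\in\mathcal S$. Therefore $\mathcal S$ has a single element.
\end{proof}

\section{Non-odd solutions and minimizers}\label{s4}

\subsection{Necessity of concavity}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(i)}]
Every solution satisfies $|u|\leq M$ by the maximum principle. If $f$ is concave in $[0,M]$, we replace it by its tangent lines outside $[-M,M]$ and apply Theorem~\ref{main}.

Assume now that $f'(s_1)<f'(s_2)$ for some $0<s_1<s_2<M$. We first take $N=2$, with variables $(x,y)$, and construct a subsolution which is positive on $\{x=0\}$. Choose $x_0>h>0$ with $q(x_0-h)=s_1$ and $q(x_0+h)=s_2$. Put
\[
Q(x)=q(x+h),\qquad c(x)=f'(Q(x)).
\]
Then $c(x)>c(-x)$ on the closure of an interval $I=(x_0-r,x_0+r)$ with $0<r<x_0$. Let $\psi(x)=(r^2-(x-x_0)^2)_+^4$. Since $\psi''\geq0$ near $\partial I$, there is an integer $p\geq4$ such that
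\begin{equation}\label{bump}
\psi''+c(-x)\psi+p\big(c(x)-c(-x)\big)\psi\geq\psi\quad\text{in }\overline I.
\end{equation}

\emph{Step 1: a function of one variable.} Since $c(\pm\infty)=f'(M)<0$, there is $\chi\in C_c(\R)$ with $\inf(\chi-c)>0$. Let $w_\pm$ be the solution of $w''+cw=\chi$ which vanishes near $\pm\infty$. Join $w_--1$ on the left to $w_+-1$ on the right within a compact interval $J\subset I$. We obtain $v_0\in C^2(\R)$, equal to $-1$ for large $|x|$, such that $R_0:=v_0''+cv_0$ has a positive lower bound outside $J$.

Fix $\tau_1>\max_{\overline I}Q'(-x)/Q'(x)$, and let $P(\tau)=\Lambda\tau^p+\eta\tau^2$. We can choose $\Lambda,\eta>0$ so that, in $\overline I\times[0,\tau_1]$,
\begin{equation}\label{pos}
R_0(-x)+\tau R_0(x)+P\big(\psi''+c(-x)\psi\big)+\tau P'\big(c(x)-c(-x)\big)\psi>0 .
\end{equation}
Indeed, for $\eta=0$ the last two terms add up to at least $\Lambda\tau^p\psi$, by \eqref{bump}. The sum of the first two is positive wherever $\tau\psi=0$. By compactness \eqref{pos} holds for large $\Lambda$, and it persists for small $\eta>0$.

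\emph{Step 2: the drift.} Let $\tau_2=\tau_1+1$. Take a smooth function $0\leq\zeta\leq1$ with $\zeta=1$ in $[0,\tau_1]$ and $\zeta(\tau_2)=0$. In $\R\times[0,\tau_2]$ define
\[
v(x,\tau)=v_0(x)+\psi(x)\int_0^\tau\zeta P''+\psi(-x)\big(P(\tau)-\tau P'(\tau)\big),
\qquad R=v_{xx}+cv.
\]
Then $v_\tau\geq0$ at $\tau=0$ and $v_\tau\leq0$ at $\tau=\tau_2$. We claim that for each $x\geq0$ and each $\tau$ there are $B\geq0$ and $W\in\R$ such that, for both signs,
\begin{equation}\label{pair}
R(\pm x,\tau)\pm BQ'(\pm x)+Wv_\tau(\pm x,\tau)>0 .
\end{equation}
If $x\notin I$, take $B=W=0$. If $x\in I$, the number $\xi=WP''(\tau)\psi(x)$ can be chosen freely, and \eqref{pair} reads
\[
R(x,\tau)+BQ'(x)+\zeta\xi>0,\qquad R(-x,\tau)-BQ'(-x)-\tau\xi>0 .
\]
For $\tau\leq\tau_1$, the left-hand side of \eqref{pos} equals $R(-x,\tau)+\tau R(x,\tau)$. We may thus take $B=0$ and $\xi$ slightly larger than $-R(x,\tau)$. For $\tau>\tau_1$, choose $\mu$ with $Q'(-x)/\tau<\mu<Q'(x)$, and take $\xi=-\mu B$ with $B$ large. This proves the claim.

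Conditions \eqref{pair} are open in $(x,\tau)$ and convex in $(B,W)$. A partition of unity therefore gives smooth functions $B\geq0$ and $W$, with compact support in $I\times[0,\tau_2]$, which satisfy them. Extend $B$ as an odd function of $x$, and $W$ as an even one. Then $R+BQ'+Wv_\tau$ has a positive lower bound in $\R\times[0,\tau_2]$.

\emph{Step 3: the subsolution.} For $y\in\omega=(0,\tau_2/\delta)$, set
\[
\underline u=Q(x)+\varepsilon v(x,\delta y),\qquad
V=\big(\varepsilon B(x,\delta y),\,\delta^{-1}W(x,\delta y)\big).
\]
The field $V$ satisfies \eqref{drift}. Uniformly in $\R\times\omega$, as $\varepsilon\to0$,
\[
\Delta\underline u+V\cdot\nabla\underline u+f(\underline u)
=\varepsilon\big(R+BQ'+Wv_\tau+\delta^2v_{\tau\tau}\big)+o(\varepsilon).
\]
We fix $\delta$ small, and then $\varepsilon$ small, so that this expression is positive, $\underline u<M$ everywhere, and $\underline u(0,y)>0$. We have $\partial_\nu\underline u\leq0$ on the lateral boundary, and $\underline u(-L,y)=Q(-L)-\varepsilon<-M$ for large $L$. Thus $\underline u$ is a subsolution of \eqref{pde}, \eqref{cyl} lying below the supersolution $M$. Monotone iteration gives a solution $u\geq\underline u$. It is positive on $\{x=0\}$, and hence it is not odd.

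For $N\geq3$, use the same solution with $y=|x'|-1$ and $\omega$ a spherical shell, and subtract $(N-2)x'/|x'|^2$ from the drift.
\end{proof}

\subsection{Non-odd minimizers for a monotone weight}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(ii)}]
We begin with discontinuous data. Let $M=1$, $G=\frac12\mathbf 1_{(-1,1)}$, and $\Omega=(-1,1)\times(0,3\delta)$. In the variables $x$ and $\tau=y/\delta$, the energy divided by $\delta$ is
\[
\E_\delta(u)=\int_0^3\!\!\int_{-1}^1\Big\{\frac{u_x^2}2+\frac{u_\tau^2}{2\delta^2}+G(u)\Big\}a\,dx\,d\tau .
\]
We choose the weight
\[
a=\begin{cases}
\delta^3&\text{if }1<\tau<2,\ |x|<1/3,\\
\delta&\text{if }1<\tau<2,\ |x|\geq1/3,\\
\delta^2&\text{if }2<\tau<3,\ |x|<\delta,\\
1&\text{otherwise},
\end{cases}
\]
which is nondecreasing in $|x|$.

Let $w_1$ be piecewise affine with values $-1,-\frac13,1,1$ at $x=-1,-\frac13,\frac13,1$. Let $w_2$ be piecewise affine with values $-1,-\frac13,-\frac13,1,1$ at $x=-1,-\frac13,-\delta,\delta,1$. They agree for $|x|\geq\frac13$. Let $w$ equal $w_1$ for $\tau\leq1$, equal $w_2$ for $\tau\geq2$, and be affine in $\tau$ in between. Then
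\[
\E_\delta(w)=\frac73+\frac56+O(\delta)=\frac{19}6+O(\delta).
\]

We show that odd competitors $u_\delta$ satisfy $\liminf_{\delta\to0}\E_\delta(u_\delta)\geq10/3$. We may assume that $|u_\delta|\leq1$ and that the energies are bounded. Write $I(v;J)=\int_J\{\frac12(v')^2+G(v)\}$. Choose slices $\tau'\in(0,1)$ and $\tau''\in(2,3)$ with
\[
I(u_\delta(\cdot,\tau');(0,1))+I(u_\delta(\cdot,\tau'');(\delta,1))\leq\tfrac12\E_\delta(u_\delta).
\]
Since $a/\delta^2\geq1/\delta$ for $x>\frac13$, the difference of these slices tends to zero in $L^2(\frac13,1)$. Along a subsequence they converge, locally uniformly in $(0,1]$, to $v_1,v_2\in H^1(0,1)$ with $v_1(0)=0$, $v_1(1)=1$, and $v_1=v_2$ in $[\frac13,1]$. Put $\alpha=|v_1(\frac13)|$.

We have $\frac12(v_i')^2+G(v_i)\geq|v_i'|$ a.e., and so $I(v_i;(\frac13,1))\geq1-\alpha$. According to whether $|v_i|$ reaches $1$ in $(0,\frac13)$ or not, we also find
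\[
I(v_2;(0,\tfrac13))\geq\min\{1-\alpha,\tfrac16\},\qquad
I(v_1;(0,\tfrac13))\geq\tfrac32\alpha^2+\tfrac16 .
\]
For the second bound, note that reaching $|v_1|=1$ for the first time at $d<\frac13$ costs at least $\frac1{2d}+\frac d2\geq\frac32+\frac16$. Finally,
\[
\tfrac32\alpha^2+\tfrac16+2(1-\alpha)+\min\{1-\alpha,\tfrac16\}\geq\tfrac53,
\]
with equality at $\alpha=\frac23$ and $\alpha=1$. The lower bound $10/3$ follows by lower semicontinuity.

Fix $\delta$ so that the energy of $w$ is strictly below the minimum among odd functions. By Remark~\ref{lsc}, this remains true for some smooth even potential $0\leq G_j\leq G$ which is nonincreasing in $(0,\infty)$. Now add to $G_j$ a small multiple of $(1-u^2)^2$, and replace $a$ by a smooth majorant, even in $x$, nondecreasing in $|x|$, and close to $a$ in $L^1$. These changes do not lower any energy, and they change that of $w$ arbitrarily little. The resulting potential and weight have the required properties.
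\end{proof}

\section{The Simons cone. Proof of Theorem~\ref{saddle}}\label{s5}

Let $k=n-1\geq3$, and set
\[
y=\frac{s+t}{\sqrt2},\qquad z=\frac{s-t}{\sqrt2},\qquad a=(y^2-z^2)^k .
\]
On doubly radial functions, away from the axes $\{st=0\}$, we have $\Delta=a^{-1}\operatorname{div}(a\nabla)$ in the variables $(y,z)$. The reflection $\sigma$ changes $z$ into $-z$. We work in the convex set $D_R=\{y<R\}\subset\R^{2n}$ and in the triangle $\mathcal T=\{0<z<y<R\}$.

We call $\Phi\in C(\R^{2n})$ \emph{admissible} if it is doubly radial, odd, and $C^2$ off the axes, if $|\Phi|\leq M$, if on each $\partial D_R$ it agrees with a function in $C^3(\R^{2n})$, and if
\begin{equation}\label{adm}
\Phi>0,\quad\Phi_y\geq0,\quad\Phi_z\geq0,\quad-\Delta\Phi\geq f(\Phi)\qquad\text{for }0<z<y .
\end{equation}
The function $q(z)$, used as a supersolution in \cite{CT1,CT2}, is admissible. Indeed, $-\Delta q(z)=f(q(z))+2kzq'(z)/(y^2-z^2)$, and $z=(s^2-t^2)/(2R)$ on $\partial D_R$.

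\subsection{The maximal solution}
Fix an admissible $\Phi$ and a constant $C_0\geq M$. Take $\lambda>\max_{[-3C_0,3C_0]}|f'|$ and put $F(r)=f(r)+\lambda r$. Define $u^0\equiv C_0$ and
\begin{equation}\label{iter}
(-\Delta+\lambda)u^{j+1}=F(u^j)\ \text{ in }D_R,\qquad u^{j+1}=\Phi\ \text{ on }\partial D_R .
\end{equation}
Every solution of \eqref{dir} satisfies $|u|\leq\max\{M,\|\varphi\|_\infty\}$, by the maximum principle. Hence the doubly radial functions $u^j\in[-C_0,C_0]$ decrease to the maximal solution $\bar u$ of \eqref{dir} in $D_R$ with datum $\Phi$, and $|\bar u|\leq M$.

Since $D_R$ is convex, barriers depending on the distance to a supporting hyperplane, together with interior gradient estimates, bound $\nabla u^j$ uniformly in $D_R$. By Schauder estimates, $u^j\in C^3(D_R)$, and the $u^j$ converge in $C^2$ on compact subsets of $\overline{D_R}\setminus\{st=0\}$.

We write $u^j=S^j+T^j$ and $\bar u=S+T$, where $S^j,S$ are odd in $z$ and $T^j,T$ are even. The next lemma uses the cooperative structure of the differentiated equation, exploited in \cite{CT2,Cabre,LS}.

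\begin{Lemma}\label{lin}
Let $w$ be doubly radial and Lipschitz in $D_R$, either even or odd in $z$, of class $C^3$ in $D_R$, and $C^1$ up to $\partial D_R$ off the axes. Suppose that $g=(-\Delta+\lambda)w$ satisfies $g_y,g_z\geq0$ in $\mathcal T$, and that $w_y,w_z\geq0$ on $\{y=R,\ 0\leq z<R\}$. Then $w_y,w_z\geq0$ in $\mathcal T$.
\end{Lemma}

\begin{proof}
Let $\kappa_\pm=\frac k2(t^{-2}\pm s^{-2})$, so that $\kappa_+\geq\kappa_-\geq0$ for $0\leq z<y$. Differentiation gives
\[
(-\Delta+\lambda+\kappa_+)w_y-\kappa_-w_z=g_y,\qquad
(-\Delta+\lambda+\kappa_+)w_z-\kappa_-w_y=g_z .
\]
The function $h=s^{2-n}+t^{2-n}$ is even in $z$, harmonic off the axes, and tends to $+\infty$ at the axes. Suppose that $\min\{w_y,w_z\}+\varepsilon h$ has a negative infimum in $\mathcal T$ for some $\varepsilon>0$. The infimum is attained at a point with $0\leq z<y<R$. Let $p$ be the one of $w_y,w_z$ which attains it, so that $p<0$ there. If $z=0$ at this point, then $p$ must be even in $z$, since an odd function would vanish. In all cases, $p+\varepsilon h$ has an interior local minimum, and so $\Delta p\geq0$. The equation for $p$ now gives $0\leq(\lambda+\kappa_+-\kappa_-)p<0$, a contradiction. Let $\varepsilon\to0$.
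\end{proof}

The following signs are the ones obtained in \cite{LS} for an extremal entire minimizer of the Allen--Cahn equation.

\begin{Lemma}\label{signs}
For every $j$ we have, in $\mathcal T$,
\[
0\leq S^j\leq\Phi,\qquad T^j\geq0,\qquad S^j_y,\,S^j_z\geq0,\qquad T^j_y,\,T^j_z\leq0 .
\]
The same inequalities hold for $S$ and $T$.
\end{Lemma}

\begin{proof}
They hold for $j=0$. Assume them for some $j$. The odd and even parts of \eqref{iter} are
\[
(-\Delta+\lambda)S^{j+1}=\mathcal F(S^j,T^j),\qquad(-\Delta+\lambda)T^{j+1}=\mathcal F(T^j,S^j),
\]
where $\mathcal F(\xi,\eta)=\frac12\{F(\eta+\xi)-F(\eta-\xi)\}$. In $[0,C_0]^2$ this function is nonnegative and nondecreasing in $\xi$. It is nonincreasing in $\eta$ by Lemma~\ref{incr}. Hence, in $\mathcal T$, the first right-hand side is nondecreasing in $y$ and $z$ and lies between $0$ and $F(S^j)\leq F(\Phi)$. The second one is nonnegative, and nonincreasing in $y$ and $z$.

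The maximum principle in $D_R$ gives $T^{j+1}\geq0$. In $D_R\cap\{s>t\}$ it gives $0\leq S^{j+1}\leq\Phi$; for the upper bound, compare with $\Phi+\varepsilon t^{2-n}$ off the axes, using \eqref{adm}. Since $T^{j+1}=0$ and $S^{j+1}=\Phi$ on $\partial D_R$, we have on $\{y=R,\ 0\leq z<R\}$
\[
T^{j+1}_y\leq0=T^{j+1}_z,\qquad S^{j+1}_y\geq\Phi_y\geq0,\qquad S^{j+1}_z=\Phi_z\geq0 .
\]
Lemma~\ref{lin}, applied to $S^{j+1}$ and to $-T^{j+1}$, completes the induction. The last assertion follows in the limit.
\end{proof}

\subsection{A Pohozaev identity}

\begin{Proposition}\label{tri}
For every $R>0$ and every admissible $\Phi$, problem \eqref{dir} in $D_R$ with datum $\Phi$ has a unique solution.
\end{Proposition}

\begin{proof}
The minimal solution is $\bar u_\star=S-T$, so it suffices to prove that $T\equiv0$. We compute in the $(y,z)$ plane. For a doubly radial solution $u$, let
\[
e[u]=\tfrac12|\nabla u|^2+G(u),\qquad \mathsf M[u]=e[u]\,{\rm Id}-\nabla u\otimes\nabla u .
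\]
The equation gives $\operatorname{div}(a\mathsf M[u])=e[u]\nabla a$. Following \cite{LS}, we consider the differences $e=\frac12(e[\bar u_\star]-e[\bar u])$ and $\mathsf M=\frac12(\mathsf M[\bar u_\star]-\mathsf M[\bar u])$. Set
\begin{gather*}
\alpha=-S_yT_y,\qquad\beta=-S_zT_z,\qquad\mu=-S_yT_z-S_zT_y,\\
\gamma=\tfrac12\{G(S-T)-G(S+T)\}.
\end{gather*}
Then
\[
e=\alpha+\beta+\gamma,\qquad
\mathsf M=\begin{pmatrix}e-2\alpha&-\mu\\-\mu&e-2\beta\end{pmatrix}.
\]
By Lemma~\ref{signs}, $\alpha,\beta,\mu\geq0$ in $\mathcal T$. Also $|S-T|\leq S+T\leq M$ there, and $G$ is even and strictly decreasing in $[0,M]$. Thus $\gamma\geq0$, with $\gamma>0$ wherever $ST>0$.

Take the vector field $X=y^{-k}(2z,y)$. We have
\[
\mathsf M:DX=y^{-k}\Big\{-\frac{2kz}y(e-2\alpha)+(k-3)\mu\Big\},\qquad
\frac{X\cdot\nabla a}a=y^{-k}\frac{2kyz}{y^2-z^2}.
\]
Since $\operatorname{div}(a\mathsf MX)=a\,\mathsf M:DX+e\,X\cdot\nabla a$, it follows that
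\begin{equation}\label{poho}
\operatorname{div}(a\mathsf MX)=ay^{-k}\Big\{\frac{4kz}y\,\alpha+(k-3)\mu+\frac{2kz^3}{y(y^2-z^2)}\,e\Big\}.
\end{equation}
All three terms are nonnegative in $\mathcal T$, because $k\geq3$.

We integrate \eqref{poho} over $\mathcal T\cap\{z<y-\varepsilon\}$ and examine the outward flux on each side.
\begin{itemize}
\item On $\{z=0\}$ we have $S=S_y=T_z=0$, and so $\alpha=\beta=\gamma=0$. The first component of $X$ also vanishes. Hence the flux is zero.
\item On $\{z=y-\varepsilon\}$ the matrix $\mathsf M$ is bounded and $a|X|\leq C\varepsilon^k$. Hence the flux tends to zero with $\varepsilon$.
\item On $\{y=R\}$ we have $T=T_z=0$, and so $e=\alpha$. The flux density is $-aR^{-k}(2z\alpha+R\mu)\leq0$.
\end{itemize}
Letting $\varepsilon\to0$, we find that $e\equiv0$, and thus $ST\equiv0$, in $\mathcal T$. Near the point $(R,R/2)$ we have $S>0$, so $T$ vanishes there. But $2T=\bar u-\bar u_\star\geq0$ solves a linear equation with bounded coefficients in $D_R$. By the strong maximum principle, $T\equiv0$.
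\end{proof}

\subsection{General domains and boundary data}

\begin{proof}[Proof of Theorem~\ref{saddle}]
\emph{Construction of $U$.} Let $u_R$ be the solution given by Proposition~\ref{tri} for $\Phi=q(z)$. The energy in $D_R$ has a minimizer with this datum and with values in $[-M,M]$, and by uniqueness it is $u_R$. The function $u_R$ is odd and doubly radial. By Lemma~\ref{signs}, in $\mathcal T$ it is nondecreasing in $y$ and $z$ and satisfies $0\leq u_R\leq q(z)$.

Along a sequence $R\to\infty$, $u_R$ converges in $C^2_{\rm loc}$ to an entire solution $U\in C^3(\R^{2n})$ with the same properties, which is a minimizer in every ball. Since $f'(0)>0$, the function $0$ is not a minimizer in large balls. Thus $U\not\equiv0$, and $U>0$ in $\{s>t\}$ by the strong maximum principle. Hence $U$ is saddle-shaped and admissible.

Given $\Omega$ and $\varphi$, choose $R$ with $\overline\Omega\subset D_R$. Consider the iteration \eqref{iter} with $\Phi=U$ and $C_0=\max\{M,\|\varphi\|_\infty\}$. By Proposition~\ref{tri},
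\begin{equation}\label{lim}
u^j\downarrow U\quad\text{and}\quad T^j\to0\qquad\text{in }D_R.
\end{equation}

(i) Let $u$ solve \eqref{dir} with $\varphi=U$. Since $U\leq u^j$ on $\partial\Omega$, the maximum principle gives $u\leq u^j$ in $\Omega$, by induction on $j$. Thus $u\leq U$. The same argument for $u_\star$ in $\sigma(\Omega)$ gives $u\geq U$.

(ii) Let $\mathcal S$ be the set of all solutions of \eqref{dir}. It is invariant under flipping and under $O(n)\times O(n)$. In analogy with \eqref{two}, we claim that for all $j$ and all $u,v\in\mathcal S$,
\begin{equation}\label{twoj}
u\leq u^j\ \text{ in }\overline\Omega\cap\{s\leq t\},\qquad u-v\leq2T^j\ \text{ in }\overline\Omega .
\end{equation}
This is clear for $j=0$. Assume it for some $j$. In $\Omega\cap\{s\geq t\}$, the first inequality for $v_\star$ gives $v\geq S^j-T^j$. Since $F$ is increasing in $[-3C_0,3C_0]$, Lemma~\ref{incr} yields there
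\begin{align*}
(-\Delta+\lambda)(u-v)&\leq F(v+2T^j)-F(v)\\
&\leq F(S^j+T^j)-F(S^j-T^j)=(-\Delta+\lambda)(2T^{j+1}).
\end{align*}
Applying this to the pair $(v_\star,u_\star)$ and reflecting, we obtain the same inequality between the outer terms in $\Omega\cap\{s\leq t\}$. Since $u-v=0\leq2T^{j+1}$ on $\partial\Omega$, the second inequality in \eqref{twoj} holds for $j+1$.

If $x\in\overline\Omega$ lies on the cone, then $x=g\sigma x$ for some $g\in O(n)\times O(n)$. The solution $v=(u\circ g)_\star$ satisfies $v(x)=-u(x)$, and hence $u(x)\leq T^{j+1}(x)=u^{j+1}(x)$. On $\partial\Omega\cap\{s\leq t\}$ we have $u=\varphi\leq U\leq u^{j+1}$. Finally,
\[
(-\Delta+\lambda)(u^{j+1}-u)=F(u^j)-F(u)\geq0\quad\text{in }\Omega\cap\{s<t\}.
\]
The maximum principle gives the first inequality in \eqref{twoj} for $j+1$, and the claim is proved.

By \eqref{lim} and \eqref{twoj}, $u\leq v$ for all $u,v\in\mathcal S$. Hence $\mathcal S$ has at most one element.
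\end{proof}

\end{document}
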